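\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\newcommand{\pistol}{0^{\P}}
\newcommand{\pow}{\mathcal P}
\newcommand{\res}{{\restriction}}

\title{The $\Sigma^1_3$ absoluteness theorem from a single sharp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use the covering lemma to show that, if $\pistol$ does not exist, then a
$\Pi^1_2$ set of reals has a member in the core model as soon as it has one
member whose sharp exists.
\end{abstract}

\maketitle

Mitchell's lower bounds \cite{M1} for the complexity of the core model $K$ come
from the $\Sigma^1_3$ absoluteness theorem \cite{M2}, which he states under the
assumption that every real has a sharp. We want to know how many sharps that
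theorem really needs. Jensen's proof for the Dodd--Jensen core model \cite{DJK}
works from the indiscernibles of one witness $a$. For core models with extenders
the known proofs use more. The theorem of Steel and Welch \cite{SW}, in the form
given by Schindler \cite{S2}, uses the whole sequence
$a^\sharp,a^{\sharp\sharp},\dots$. Steel's theorem below a Woodin cardinal
\cite[7.9]{St}, in the form given in \cite{S1}, uses essentially $a^\dagger$.
Schindler asks in both papers whether $a^\sharp$ is enough. We show that it is
enough below $\pistol$, the sharp for an inner model with a strong cardinal.

\begin{theorem}\label{main}
Suppose that $\pistol$ does not exist. Let $W$ be an inner model such that $K^W$
is an iterate of $K$, for example $W=K$. Let $r\in W$ be a real and let $\phi$ be
a $\Pi^1_2$ formula. If $\phi(a,r)$ holds for some real $a$ such that
$\langle a,r\rangle^\sharp$ exists, then it holds for some $a\in W$ such that
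$\langle a,r\rangle^\sharp\in W$.
\end{theorem}

As in \cite{S1,S2}, we search in $W$ for a putative sharp whose well foundedness
is certified by a mouse. In \cite{S2} the ordinals between two consecutive
indiscernibles of $L[a]$ are controlled by the further sharps. Here we control
them by showing that whatever a new indiscernible adds to the core model of
$L[a]$, beyond an ultrapower by functions in that core model, can be absorbed by
internal iterations (Lemma~\ref{factor}). This is an analogue, for ultrafilters
outside the model, of Schindler's theorem \cite{S3} on internal ultrapowers, and
it takes the place of the analysis of patterns of indiscernibles in \cite{DJK,M2}.

We assume throughout that $\pistol$ does not exist, and we use Mitchell--Steel
premice and the basic theory of $K$ from \cite{St,Z}. A mouse is a premouse which
is iterable for stacks of normal trees. Below $\pistol$ iterability is absolute
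between inner models, and follows from the iterability of countable hulls.

\begin{definition}
An ordinal $\kappa$ is \emph{free} in a premouse $M$ if it is inaccessible in $M$
and $M|\kappa$ satisfies that there is no strong cardinal. We write $e^M(\alpha)$
for the least free ordinal of $M$ above $\alpha$, and $e$ for $e^K$.

A \emph{step} of $M$ at $\kappa$ is a finite nontrivial normal tree $s$ on $M$ all
of whose extenders have critical point $\kappa$. If it does not drop, we write
$i_s\colon M\to M^s$ for its branch embedding. The \emph{extender of} $s$ is the
extender of length $e^{M^s}(\kappa)$ derived from $i_s$, and such extenders are
the \emph{step extenders} of $M$.
\end{definition}

By the initial segment condition, no extender on the sequence overlaps a free
ordinal. Since $\pistol$ does not exist, the critical point of an extender used in
a normal iteration is free in all later models. Hence a normal iteration is a
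linear sequence of steps $s_\eta$ on models $M_\eta$, with strictly increasing
critical points $\kappa_\eta$. (A step is finite because an infinite one would
have no cofinal branch.) After the last drop we have
$\kappa_{\eta+1}\ge e^{M_{\eta+1}}(\kappa_\eta)$, and the latter ordinal is above
all generators of $s_\eta$.

Order the nondropping steps of $M$ at $\kappa$ lexicographically by their indices,
treating a step which has ended as if it continued with $\infty$. If $s<r$, then
the first extender at which $s$ differs from $r$ is on the sequence of $M^r$, and
the rest of $s$ can be computed from it inside $M^r|e^{M^r}(\kappa)$. Thus
\begin{equation}\label{order}
\parbox{0.85\textwidth}{if $s<r$ then the extender of $s$ is a step extender of
$M^r$, and both it and $M^s|e^{M^s}(\kappa)$ belong to $M^r|e^{M^r}(\kappa)$.}
\end{equation}
An iteration map $k\colon M\to M'$ copies a step $s$ to a step $ks$ of $M'$, with a
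copy map $k^s\colon M^s\to (M')^{ks}$ which agrees with $k$ on $\pow(\kappa)$.
Copying preserves the order of steps and commutes with composition and direct
limits. Since $k^r$ preserves the computation just described,
\begin{equation}\label{copy}
\parbox{0.85\textwidth}{if $s<r$ then $k^r$ takes the extender of $s$ to that of
$ks$, and agrees with $k^s$ on $M^s|e^{M^s}(\kappa)$ and its members.}
\end{equation}

We use the following theorem of Jensen; see \cite[\S8]{St} and
\cite[Chapter 8]{Z}. It applies to any iterable weasel into which $K$ embeds,
since such a weasel is universal.

\begin{theorem}\label{jensen}
Every universal weasel is a normal iterate of $K$, and the iteration map is the
only elementary embedding of $K$ into it.
\end{theorem}

\begin{lemma}\label{absorb}
Let $\delta$ be free in $K$.
\begin{enumerate}
\item[(a)] Suppose that $G$ is an extender over $K$ with critical point $\delta$,
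that $\Ult(K,G)$ is iterable, and that the length of $G$ is the least free ordinal
of $\Ult(K,G)$ above $\delta$. Then $G$ is a step extender of $K$.
\item[(b)] Suppose that $D\models\mathrm{ZFC}$ is a set mouse with no free ordinal
above $\delta$, that $D|\delta=K|\delta$, and that
$\pow(\delta)\cap K\subseteq D$. Suppose that $\Ult(K,E)$ is iterable for every
total extender $E$ on the sequence of $D$ with critical point $\delta$. Then
$D\subseteq K|e(\delta)$, and every step extender of $D$ at $\delta$ is a step
extender of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Theorem~\ref{jensen} the ultrapower map is an iteration map. The critical
points after its first step are free, so they are not below the length of $G$.
Hence $G$ is the extender of the first step.

(b) Compare $D$ with $K$; no critical point used is below $\delta$. Suppose that
$D$ moves, and let $E$ be the first extender used on its side. Since $K$ is
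universal this side does not drop. So $E$ is total, and its critical point is free
in $D$ and hence equals $\delta$. Now $D$ and $K$ have the same subsets of
$\delta$, and $\Ult(K,E)$ agrees with $D$ below the index of $E$. Thus the
iteration from $K$ to $\Ult(K,E)$ given by Theorem~\ref{jensen} begins with the
extenders used so far on the $K$ side. The first extender on its main branch is
compatible with $E$. Neither of these two extenders belongs to $\Ult(K,E)$, so
they are equal by the initial segment condition. But then $E$ is on the sequence
of the current model on the $K$ side, and there was no disagreement.

So $D$ does not move. A critical point above $\delta$ used on the $K$ side would
be free in $D$. Therefore $D$ is an initial segment of $K$, or of $K^s$ for a step
$s$ at $\delta$, and both conclusions follow.
\end{proof}

Through the end of Lemma~\ref{key} we make the following assumption on a fixed
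cardinal $\theta$:
\[
\text{$\theta$ is inaccessible and free in $K$, }\ (\theta^+)^K=\theta^+,
\text{ and $K$ has arbitrarily large free ordinals.}\tag{$*$}
\]
A \emph{hull} is a set $X\prec H_\chi$, for some large regular $\chi$, which has
size $\theta$, includes $\theta+1$, and is closed under sequences of length less
than $\theta$. We need the covering lemma in the following form. It is what the
proof of the covering lemma gives for countably closed substructures; see
\cite{MSS}, \cite[\S2]{GM}, \cite[\S4]{M3} and \cite{MS}. The function $h$ comes
from the Skolem function of the lift-up of the final mouse.

\begin{theorem}\label{cover}
Let $\delta>\theta^+$ be a cardinal of $K$, and let $X$ be a hull such that
$\delta\in X$ and $X\cap\delta$ is cofinal in $\delta$. Let $\pi\colon H\to X$ be
the inverse of the transitive collapse, with $\pi(\bar K)=K|\delta$ and
$\pi(\bar\delta)=\delta$. Then $\bar K$ does not move in the comparison with $K$.
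Let $\langle M_\eta:\eta\le\ell\rangle$ be the resulting iteration of $K$, by
steps with critical points $\kappa_\eta$ and indices below $\bar\delta$. There is
a function $h\in K$ with the following properties.
\begin{enumerate}
\item[(a)] If the $\kappa_\eta$ are bounded in $\bar\delta$, then
$X\cap\delta\subseteq h[\gamma]$ for some $\gamma<\delta$.
\item[(b)] Otherwise, for all sufficiently large $\eta<\ell$ and all
$x\in\bar\delta\cap\ran i_{\eta,\ell}$, there is a finite sequence $b$ of ordinals
below $\sup_{\xi<\eta}e^{\bar K}(\kappa_\xi)$ such that $\pi(x)=h(\pi(b))$.
\end{enumerate}
\end{theorem}

From now on we identify members of $H$ with their images under $\pi$. This does
not affect suprema of sequences of length less than $\theta$. In case (b), by
taking the least $\eta$ with $\kappa_\eta>x$, we see that
\begin{equation}\label{nongen}
\parbox{0.85\textwidth}{every sufficiently large $x\in X\cap\delta$ which lies in
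no interval $[\kappa_\eta,e(\kappa_\eta))$ belongs to $h[x^{<\omega}]$.}
\end{equation}

\begin{lemma}\label{gap}
If $d>\theta^+$ is free in $K$, then every subset of $K|e(d)$ of size at most
$\theta$ is included in the range of a function in $K$ with domain $d$.
\end{lemma}

\begin{proof}
We prove this for sets $Y\subseteq\gamma$ by induction on $\gamma\le e(d)$. The
only nontrivial case is that $\gamma>d$ is a cardinal of $K$ in which $Y$ is
cofinal. Apply Theorem~\ref{cover} to $\gamma$ and a hull containing $d$ and $Y$.
The critical points are free, so they are at most $d$. Hence
$Y\subseteq h[\gamma']$ for some $\gamma'<\gamma$, and the induction hypothesis
applies to a set of preimages.
\end{proof}

The iteration in Theorem~\ref{cover} depends on $X$. The next definition recovers
part of it without reference to $X$. That this can be done at uncountable
cofinality is an idea of Gitik and Mitchell \cite{GM}; we do it with ranks in the
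style of Galvin and Hajnal.

\begin{definition}
Let $T$ be a set of free ordinals of $K$ whose order type has uncountable
cofinality. ``Eventually'' means for all sufficiently large $g\in T$. A function
$\tau$ on $T$ is \emph{covered} if there is a function $f\in K$ such that
$\tau(g)\in f[g]$ eventually.

For unbounded $T'\subseteq T$, order the ordinal valued functions on $T$ by
eventual domination on $T'$. This order is well founded. Write $\sigma\sim\tau$ if
$\tau$ is covered and, for every unbounded $T'\subseteq T$, the rank of $\sigma$
among all functions is equal to the rank of $\tau$ among the covered functions.
\end{definition}

The relation $\sim$ is preserved by restriction to unbounded subsets of $T$. If
$\sigma\sim\tau$ and $\sigma'\sim\tau'$, then eventually $\sigma(g)<\sigma'(g)$
holds just in case $\tau(g)<\tau'(g)$. In particular each of $\sigma$ and $\tau$
determines the other eventually.

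Fix $\delta$ and $X$ as in case (b) of Theorem~\ref{cover}. Let $C$ be a final
segment of the set of critical points which lies above $\theta^+$, comes after all
drops, and on which (b) holds. If $d$ is a member or a limit point of $C$, write
$M_d$ for the first model whose critical point is at least $d$; thus $M_\delta$ is
the last model. Write $i_{g,d}\colon M_g\to M_d$ for the iteration maps, and $s_g$
for the step taken at $g\in C$. For $g<d$ let $G_d(g)$ be the extender of the
copied step $i_{g,d}s_g$, and let $c_{g,d}$ be the copy map on $M_g^{s_g}$. Note
that $M_g^{s_g}|e(g)=\bar K|e(g)$.

Call $T\subseteq C$ \emph{threaded} if $i_{g,\delta}(g)=\delta$ for all $g\in T$,
and \emph{discrete} if $i_{g,\delta}(g)<\sup T$ for all $g\in T$. On the set of
$g$ with $i_{g,\delta}(g)\ge\delta$ the function $g\mapsto i_{g,\delta}(g)$ is
nonincreasing. If that set is unbounded then the function is eventually constant
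on it, and the constant value is $\delta$. So apart from a bounded set, $C$ is the
union of a threaded set and a set on which $i_{g,\delta}(g)<\delta$. If $T$ is
threaded and $d<\delta$ is a limit point of $T$, then $d\in C$, the set
$T\cup\{d\}$ is threaded, and $i_{g,d}(g)=d$ for $g\in T\cap d$.

\begin{lemma}\label{local}
Let $T\subseteq C$ be discrete or threaded, of size less than $\theta$, with
supremum $d$ of cofinality $\omega_1$.
\begin{enumerate}
\item[(a)] The function $G_d$ is covered, and eventually $G_d(g)$ is a step
extender of $K$. If $T$ is threaded then eventually $i_{g,d}s_g<s_d$. If $T$ is
discrete then eventually $s_g\in M_g$ and $i_{g,d}(s_g)\in K|d$.
\item[(b)] If $\sigma(g)\in X$ and $\sigma(g)\le e(g)$ for $g\in T$, then
$\sigma\sim\langle c_{g,d}(\sigma(g)):g\in T\rangle$.
\item[(c)] For all $\sigma_1,\dots,\sigma_n\in\prod_{g\in T}e(g)$, all
$\tau_k$ with $\sigma_k\sim\tau_k$, and all covered $A$, whether or not they
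belong to $X$, eventually
\[
\vec\sigma(g)\in A(g)\iff\vec\tau(g)\in i_{G_d(g)}(A(g)).
\]
\item[(d)] The identity on $T$ is not covered. If $T$ is threaded, then every
covered function from $T$ into $d$ is eventually regressive.
\end{enumerate}
\end{lemma}

\begin{proof}
If $T$ is discrete, put $\zeta=d$, $M'=M_d$, $M'_g=M_g$ and $\iota_g=i_{g,d}$. If
$T$ is threaded, then eventually $s_d$ is the copy of a step $r_g$ of $M_g$ at
$g$. In this case put $\zeta=e(d)$, $M'=M_d^{s_d}$ and $M'_g=M_g^{r_g}$, and let
$\iota_g\colon M'_g\to M'$ be the copy map. In both cases $\iota_g$ has critical
point $g$, the model $M'$ is the direct limit of the $M'_g$, and $M'$ agrees with
$\bar K$ below $\zeta$. Also every function from $d$ to $\zeta$ in $\bar K$ belongs
to $M'$. Eventually $\zeta=\iota_g(\zeta_g)$ for some $\zeta_g$.

We claim that a function $\tau\colon T\to\zeta\cap X$ is covered if and only if
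eventually $\tau(g)\in\ran\iota_g$. Note that $\tau\in X$. If it is covered then it
is covered by some $f\colon d\to\zeta$ in $X$, and eventually $f\in\ran\iota_g$.
This proves one direction. For discrete $T$ the other direction is
Theorem~\ref{cover}(b). For threaded $T$, Lemma~\ref{gap} gives a function
$f\in K\cap X$ from $d$ to $\zeta$ whose range includes that of $\tau$. Eventually
the least preimage of $\tau(g)$ lies in $d\cap\ran\iota_g=g$. This proves the
claim, and (d) follows by the elementarity of $X$.

Now $H$ contains every subset of $T$ and every function from $T$ into $H$. By the
claim, $\sigma\mapsto\langle\iota_g(\sigma(g)):g\in T\rangle$ takes the functions
of $H$ below $\langle\zeta_g:g\in T\rangle$ onto the covered functions of $H$ below
$\zeta$, up to eventual equality. It preserves order pointwise, so it preserves
the ranks computed in $H$. By elementarity,
\begin{equation}\label{rank}
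\sigma\sim\langle\iota_g(\sigma(g)):g\in T\rangle
\quad\text{whenever $\sigma\in X$ and $\sigma(g)<\zeta_g$ eventually.}
\end{equation}

If $T$ is discrete, then $i_{g,d}(g)<d$ and $d$ is a limit of free ordinals of
$M_d$. So the copy of $s_g$ lies in $M_d|d=\bar K|d$, and $s_g$ lies in
$M_g|\zeta_g$. Thus $c_{g,d}$ agrees with $\iota_g$ on $e(g)+1\le\zeta_g$.

Suppose that $T$ is threaded. We show that eventually $s_g<r_g$. Otherwise there
is an unbounded $T'\subseteq T$ on which $r_g\le s_g$. For $g\in T'$ let $k_g$ be
the identity if $r_g=s_g$. If $r_g<s_g$, then by \eqref{order} the extender of
$r_g$ is a step extender of $\bar K$, and we let $k_g$ be the associated
ultrapower map of $K$. Let $F$ be the extender of $s_d$. Given a finite sequence
$\vec b$ from $\zeta\cap X$, put $\vec\sigma(g)=\iota_g^{-1}(\vec b)$. For
$A\in\bar K$ we have
\begin{equation}\label{limit}
A\in F_{\vec b}\iff\vec\sigma(g)\in k_g(A)
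\text{ for all sufficiently large }g\in T'.
\end{equation}
Indeed, $A\in F_{\vec b}$ says that eventually
$\vec\sigma(g)\in i_{r_g}(A\cap g^{<\omega})$. When $r_g=s_g$ this is equivalent
to $\vec\sigma(g)\in A$, since all later critical points are at least $e(g)$.

By \eqref{rank}, each coordinate of $\vec\sigma$ is characterized by being
$\sim$ to the corresponding constant function. The set $T'$ and the sequence of
extenders giving the $k_g$ belong to $H$. Hence \eqref{limit} defines $F$ in $H$,
and in $V$ the same definition gives an extender $\pi(F)$ over $K$. Given
countably many elements $[\vec b,f]$ of $\Ult(K,\pi(F))$, choose $g\in T'$ so
large that the countably many relevant instances of \eqref{limit} hold at $g$.
Then $[\vec b,f]\mapsto k_g(f)(\vec\sigma(g))$ is a partial elementary map into an
iterate of $K$. So $\Ult(K,\pi(F))$ is iterable. By Lemma~\ref{absorb}(a) we get
$\pi(F)\in K$, and so $F\in\bar K$. This is absurd, since $F$ collapses the last
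index used in $s_d$, which is a cardinal of $\bar K$.

Thus eventually $s_g<r_g$. By \eqref{order} and \eqref{copy}, $e(g)<\zeta_g$ and
$c_{g,d}$ again agrees with $\iota_g$ on $e(g)+1$. In both cases, then, $G_d(g)$
is a step extender of $\bar K$ which lies in $\ran\iota_g$. Now (a) follows from
the claim, and (b) from \eqref{rank}.

By elementarity it is enough to prove (c) for functions in $X$. Then eventually
$\vec\tau(g)=c_{g,d}(\vec\sigma(g))$, and $A(g)\cap d^n=i_{g,d}(A_g)$ for some
$A_g\in M_g$. Both sides of (c) are equivalent to
$\vec\sigma(g)\in i_{s_g}(A_g)$.
\end{proof}

A hull is not closed under sequences of length $\theta$. We reach such sequences
by applying Lemma~\ref{local} to their initial segments and using Fodor's lemma.

\begin{lemma}\label{key}
Let $S\subseteq C$ be discrete or threaded, of order type $\theta$, and cofinal in
$\delta$. There is a covered function $G$ on $S$ whose values are eventually step
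extenders of $K$ with critical point above $\theta$, and for every
$\sigma\in\prod_{g\in S}e(g)$ there is a covered function $\sigma^*$, such that for
all $\sigma_1,\dots,\sigma_n$ and all covered $A$, eventually
\begin{equation}\label{goal}
\vec\sigma(g)\in A(g)\iff\vec\sigma^{\,*}(g)\in i_{G(g)}(A(g)).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of limit points of $S$ of cofinality $\omega_1$. ``For
almost all $d$'' will mean for all $d\in\Sigma$ in some club subset of $\delta$.
For almost all $d$, the set $S\cap d$ is discrete or threaded according as $S$ is.

We first note that $X$ can be replaced by any hull $X'$ containing $S$, after
removing a bounded part of $S$. The members of $S$ are free. So by
Theorem~\ref{cover}(a) and \eqref{nongen}, the identity is covered on those which
are not critical points for $X'$. By Lemma~\ref{local}(d) there are only boundedly
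many of these. Moreover $S$ is eventually of the same kind for $X'$ as for $X$.
Otherwise some $T\subseteq S$, with supremum $d\in\Sigma$, would be threaded for
one hull and discrete for the other. By Lemma~\ref{local}(b) the identity on $T$
would then be $\sim$ both to the constant $d$ and to a function below $d$.

We will define $G$ using $X$, and $\sigma^*$ using any hull which contains $S$ and
$\sigma$. The construction is the same, so we describe it for a single hull, under
the assumption that the values of $\sigma$ belong to that hull. Write
$\sigma_d(g)=c_{g,d}(\sigma(g))$.

Suppose first that $S$ is discrete. By Lemma~\ref{local}(a) and Fodor's lemma, for
all large $g\in S$ the objects $G_d(g)$ and $\sigma_d(g)$ are independent of $d$
for large $d$, and belong to $\bar K\cap\ran i_{g,\delta}$. Call them $G(g)$ and
$\sigma^*(g)$. These functions are covered, by Theorem~\ref{cover}(b).

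Now suppose that $S$ is threaded. Then $\Sigma$ is a stationary set of free
ordinals, so $\delta$ is free in $K$. By Lemma~\ref{local}(a) and Fodor's lemma
there are $g_0$ and a stationary $B\subseteq\Sigma$ such that $i_{g,d}s_g<s_d$
whenever $d\in B$ and $g\in(S\cup\Sigma)\cap(g_0,d)$. The order on steps is
transitive and is preserved by copying, so by Lemma~\ref{local}(a) the same holds
for every $d\in\Sigma$ which is a limit of $B$. We consider only such $g$ and $d$.
By \eqref{copy}, if $g<d<d'$ and $x\le e(g)$ is in $X$, then
\begin{equation}\label{commute}
c_{d,d'}(c_{g,d}(x))=c_{g,d'}(x)\quad\text{and}\quad c_{d,d'}(G_d(g))=G_{d'}(g).
\end{equation}

Call an ordinal valued function $p$ on $\Sigma$ a \emph{thread} if there is a club
$E\subseteq\delta$ such that, whenever $d\in E\cap\Sigma$ is a limit of
$E\cap\Sigma$, the function $p\res(E\cap\Sigma\cap d)$ is $\sim$ to the constant
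$p(d)$. This notion does not depend on a hull. By Fodor's lemma any two threads
are comparable almost everywhere. So the threads are well ordered modulo almost
everywhere equality, and we write $\Lambda(p)$ for the rank of $p$. By
\eqref{commute} and Lemma~\ref{local}(b), the function $d\mapsto\sigma_d(g)$ is a
thread for each large $g\in S$. Let $\sigma^*(g)$ be its rank.

Fix $d_0$, and for $d>d_0$ put $D_d=c_{d_0,d}(K|e(d_0))$. This is an initial
segment of $\Ult(K,G_d(d_0))$, and $c_{d,d'}(D_d)=D_{d'}$. Identify the members of
$D_d$ with their positions in its canonical well ordering, so that we may speak of
threads through the $D_d$. By Lemma~\ref{local}(b) and the elementarity of $X$, the
following holds in $V$. Suppose that $T$ is an unbounded set of such $d$ below
$d'$, and that functions $p_1,\dots,p_n\in\prod_{d\in T}D_d$ are $\sim$ to
constants $x_1,\dots,x_n\in D_{d'}$. Then each formula has eventually the same
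truth value at $\vec p(d)$ in $D_d$ as at $\vec x$ in $D_{d'}$, and each Skolem
term applied to $\vec p$ is $\sim$ to its value at $\vec x$. By Fodor's lemma it
follows that the threads through the $D_d$, modulo almost everywhere equality,
form a structure $D$ which satisfies \L o\'s's theorem. It is well founded, and we
take it to be transitive. An ordinal valued thread $p$ then represents
$\Lambda(p)$.

We check the hypotheses of Lemma~\ref{absorb}(b). The threads below $d\mapsto d$
are the constants below $\delta$, so $D|\delta=K|\delta$. For
$A\in\pow(\delta)\cap K$, the function $d\mapsto A\cap d$ is a thread, again by
Lemma~\ref{local}(b) and elementarity, and it represents $A$. No ordinal above
$\delta$ is free in $D$. Every countable hull of $D$ embeds into some $D_d$, so $D$
is iterable. Finally let $d\mapsto E_d$ represent a total extender $E$ of $D$ with
critical point $\delta$. Each countable hull of an initial segment of $\Ult(K,E)$
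embeds into an initial segment of some $\Ult(K,E_d)$, by the map
$[\Lambda(\vec p\,),f]\mapsto i_{E_d}(f)(\vec p(d))$. Since $E_d$ is the last
extender of a step of $K$, it follows that $\Ult(K,E)$ is iterable. Therefore
$D\subseteq K|e(\delta)$.

For $g\in S\cap d_0$, let $G(g)\in D$ be represented by the thread
$d\mapsto G_d(g)$. It is a step extender of $D$ and hence of $K$. It does not
depend on $d_0$, because it is characterized by
\begin{equation}\label{G}
\Lambda(\vec p\,)\in i_{G(g)}(A)\iff\vec p(d)\in i_{G_d(g)}(A)
\text{ for almost all }d,
\end{equation}
for all $A\in K$ and all threads $\vec p$ below the lengths of the $G_d(g)$.

We must show that $\tau(g)=(G(g),\sigma^*(g))$ is covered. By Lemma~\ref{local},
the function $g\mapsto(G_{d_0}(g),\sigma_{d_0}(g))$ on $S\cap d_0$ is covered by
some $f\in X\cap K|e(d_0)$. The thread $d\mapsto c_{d_0,d}(f)$ represents a
function in $D\subseteq K$ which covers $\tau\res(S\cap d_0)$. Thus
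$\tau\res(S\cap d_0)$ is covered for almost all $d_0$. By Lemma~\ref{gap} there is
an injection $f'\in K$ with domain $\delta$ such that $\tau(g)=f'(b(g))$ for some
function $b$. For almost all $d_0$, the function $b\res(S\cap d_0)$ is covered and
has values below $d_0$, so it is eventually regressive by Lemma~\ref{local}(d). By
Fodor's lemma $b$ is eventually regressive on $S$. So $f'$ covers $\tau$.

It remains to verify \eqref{goal}, in both cases. Whichever hull was used for
$\sigma_k$, Lemma~\ref{local}(b) gives
$\sigma_k\res(S\cap d)\sim(\sigma_k)_d$ for almost all $d$. Apply
Lemma~\ref{local}(c) for $X$, and then Fodor's lemma. We get $g_1$ and a
stationary set of $d$ such that, for all $g\in S\cap(g_1,d)$, the ordinals
$\vec\sigma_d(g)$ are below the length of $G_d(g)$ and
\[
\vec\sigma(g)\in A(g)\iff\vec\sigma_d(g)\in i_{G_d(g)}(A(g)).
\]
Fix a large $g>g_1$. For almost all $d$ the right side is equivalent to the right
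side of \eqref{goal}. This is trivial in the discrete case, and in the threaded
case it is \eqref{G}.
\end{proof}

\begin{definition}
Let $P$ be a premouse satisfying ZFC, possibly ill founded, and let
$Z\prec Z'\prec P$. Then $Z'$ is a \emph{simple extension} of $Z$ above $\mu$ if
there is $G\in Z$, which $P$ believes to be a step extender with critical point
above $\mu$, and there is an elementary embedding $\psi\colon Z'\to\Ult(Z,G)$ which
extends $i_G\res Z$. Here $\Ult(Z,G)$ is the internal ultrapower, a definable
class of $Z$. A \emph{simple chain} is a continuous well ordered chain of simple
extensions.
\end{definition}

\begin{lemma}\label{factor}
Let $N$ be a transitive model of ZFC in which $\pistol$ does not exist and $\theta$
satisfies $(*)$. Let $j\colon N\to N'$ be the ultrapower by a normal
$N$-ultrafilter $U$ on $\theta$, and suppose that $N'$ is transitive. For
$x\ge j(\theta)$ put
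\[
Z_x=\{\,j(f)(b):f\in K^N\text{ and }b\in x^{<\omega}\,\}\prec K^{N'}.
\]
Then there is a simple chain above $j(\theta)$ from $Z_{j(\theta)}$ to $K^{N'}$.
\end{lemma}

\begin{proof}
The members of the chain will be sets $Z_z$, where $z$ is free in $K^{N'}$ or a
limit of free ordinals. We start with $z=j(\theta)$ and take unions at limits.
Given $Z_z\ne K^{N'}$, let $x=[\hat x]_U$ be the least ordinal not in $Z_z$, so
that $Z_z=Z_x$.

Let $\delta$ be least such that $\hat x(\xi)<\delta$ on a set in $U$. By
normality, $\hat x$ is strictly increasing and cofinal in $\delta$ on a set in $U$.
Since $x\notin Z_x$, the ordinal $\delta$ is a cardinal of $K^N$ above $\theta$.
It has cofinality $\theta$ in $N$, so it is above $\theta^+$. In $N$ apply
Theorem~\ref{cover} to a hull containing $\hat x$ and $\delta$. Again because
$x\notin Z_x$, case (b) holds, and by \eqref{nongen} there is a function $\hat g$
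such that $\hat g(\xi)\in C$ and $\hat g(\xi)\le\hat x(\xi)<e(\hat g(\xi))$ on a
set in $U$. Shrink this set so that $\hat g$ is strictly increasing on it and its
range $S$ is discrete or threaded.

Let $g=[\hat g]_U$. Then $g\le x<e(g)$, with $e$ now computed in $K^{N'}$. No
ordinal strictly between $g$ and $e(g)$ is free, so $z\le g$ and $Z_z=Z_g$. Use
$\hat g$ to regard functions on $S$ as functions on $\theta$. Then the members of
$Z_g$ are exactly the classes of the covered functions. Apply Lemma~\ref{key} in
$N$, and write $G\in Z_g$ for the class of the function which it provides. For each
$b<e(g)$ choose $\sigma$ representing $b$, and let $b^*\in Z_g$ be represented by
$\sigma^*$. Every member of $Z_{e(g)}$ has the form $F(\vec b)$ with $F\in Z_g$.
Put $\psi(F(\vec b))=i_G(F)(\vec b^{\,*})$. Applying \eqref{goal} to the sets
$A=\{u\in\dom F:K^{N'}\models\varphi(F(u))\}$ shows that $\psi$ is well defined and
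elementary. So $Z_{e(g)}$ is a simple extension of $Z_z$, and it contains $x$.
\end{proof}

We can now describe the certificates. A \emph{blueprint} for a real $y$ is an
Ehrenfeucht--Mostowski theory for $L[y]$ which is unbounded and remarkable. That
is, it meets the usual conditions for being $y^\sharp$, except possibly well
foundedness. We also require it to say that $\pistol$ does not exist and that the
indiscernibles satisfy $(*)$. All of this is arithmetical.

Given a blueprint, let $N_\alpha$ be the model generated by indiscernibles
$\langle\theta_\xi:\xi<\alpha+\omega\rangle$, and let $K_\alpha=K^{N_\alpha}$. For
$\beta\le\alpha$ let $j_{\beta,\alpha}\colon N_\beta\to N_\alpha$ fix $\theta_\xi$
for $\xi<\beta$ and take $\theta_{\beta+n}$ to $\theta_{\alpha+n}$. Then
$N_{\beta+1}=N_\beta$, and $j_{\beta,\beta+1}$ is the ultrapower map of a normal
$N_\beta$-ultrafilter on $\theta_\beta$. For limit $\alpha$, the model $N_\alpha$
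is the direct limit and $\theta_\alpha=\sup_{\beta<\alpha}\theta_\beta$.

\begin{definition}\label{cert}
A \emph{certificate} for a blueprint consists of a mouse $M$, a nondropping normal
iteration $i\colon M\to R$ with critical point $\mu$, an inaccessible cardinal
$\gamma<i(\mu)$ of $R$, and an elementary embedding $\tau\colon K_0\to R|\gamma$.
We require that $\mu\le\tau(\theta_0)$, and that for every
$A\subseteq\theta_0^{<\omega}$ in $K_0$,
\begin{equation}\label{certeq}
\tau(j_{0,1}(A))=i(A^*)\cap\tau(\theta_1)^{<\omega},
\quad\text{where }A^*=\tau(A)\cap\mu^{<\omega}.
\end{equation}
\end{definition}

The mouse $M$ comes with a degree $n$ such that $\mu<\rho_n^M$, and all its
iterations are taken at that degree. This has no effect on ultrapowers of
$R|\gamma$, since $\gamma<i(\mu)$.

\begin{lemma}\label{sound}
A blueprint for $y$ which has a certificate is $y^\sharp$.
\end{lemma}

\begin{proof}
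We show by induction on $\alpha<\omega_1$ that $N_\alpha$ is well founded. At the
same time we build a continuous nondropping stack of iterations
$i_{\beta,\alpha}\colon M_\beta\to M_\alpha$, with $M_0=M$, such that the critical
point of $i_{\beta,\alpha}$ is at least $\mu_\beta=i_{0,\beta}(\mu)$. We also build
maps $t_\alpha\colon\theta_\alpha\to\mu_\alpha$, each extending the earlier ones,
such that
\begin{equation}\label{inv}
c\in j_{0,\alpha}(A)\iff t_\alpha(c)\in i_{0,\alpha}(A^*)
\end{equation}
for all $c\in\theta_\alpha^{<\omega}$ and all $A\subseteq\theta_0^{<\omega}$ in
$K_0$. Put $t_0=\tau\res\theta_0$; this maps into $\mu$, by \eqref{certeq} applied
to singletons. At limits take direct limits and unions.

Suppose that we have $M_\alpha$ and $t_\alpha$, and that $N_\beta$ is well founded
for all $\beta<\alpha$. We first find a simple chain above $\theta_\alpha$ from
\[
Y=\{\,j_{0,\alpha}(f)(c):f\in K_0\text{ and }c\in\theta_\alpha^{<\omega}\,\}
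\]
to $K_\alpha$. For $\beta<\alpha$, Lemma~\ref{factor} applies to
$j_{\beta,\beta+1}$ and gives a simple chain in $K_{\beta+1}$. Write
$j=j_{\beta+1,\alpha}$, and replace each member $Z$ of this chain by
$Z^\alpha=\{j(f)(c):f\in Z\text{ and }c\in\theta_\alpha^{<\omega}\}$. Suppose that
$G$ and $\psi$ make $Z'$ a simple extension of $Z$. Since $j_{\beta,\beta+1}$ is
continuous at $\theta_\beta^+$, every subset of $\theta_{\beta+1}^{<\omega}$ in
$K_{\beta+1}$ belongs to $Z$, and so it is fixed by $\psi$. Applying this to the
sets $\{u:\varphi(f(u))\}$, we see that $j(f)(c)\mapsto j(\psi(f))(c)$ is an
elementary embedding of $(Z')^\alpha$ into $\Ult(Z^\alpha,j(G))$ which extends
$i_{j(G)}$. So the lifted chain is simple above $\theta_\alpha$. It leads from the
hull of $\theta_\alpha\cup j_{\beta,\alpha}[K_\beta]$ to the hull of
$\theta_\alpha\cup j_{\beta+1,\alpha}[K_{\beta+1}]$. Concatenating these chains for
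$\beta<\alpha$ gives the chain we want.

Next copy the iteration $i$ by $i_{0,\alpha}$. This gives an iteration
$i'\colon M_\alpha\to R'$ and a copy map $k\colon R\to R'$, such that
$k\circ i=i'\circ i_{0,\alpha}$ and $k$ agrees with $i_{0,\alpha}$ on $\pow(\mu)$.
By \eqref{inv}, the formula
\[
\tau'(j_{0,\alpha}(f)(c))=k(\tau(f))(t_\alpha(c))
\]
defines an elementary embedding $\tau'\colon Y\to R'|k(\gamma)$ which extends
$t_\alpha$.

We extend $\tau'$ along the chain, iterating $R'$ as we go. Suppose that we have an
elementary embedding $\varpi\colon Z\to Q|\gamma'$, where $Q$ is the current iterate
and $\gamma'$ is the image of $k(\gamma)$. Let $G$ and $\psi$ make $Z'$ a simple
extension of $Z$. Then $\varpi(G)$ is the extender of a step $s$ of $Q$, and
$\varpi\circ\psi\colon Z'\to Q^s|i_s(\gamma')$ is elementary and extends
$i_s\circ\varpi$. At limits take direct limits, which are well founded because $M$
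is iterable. We obtain an iteration $i''\colon R'\to R''$ with critical points
above $\mu_\alpha$, and an elementary embedding $\tau''$ of $K_\alpha$ into an
initial segment of $R''$ which extends $i''\circ\tau'$. In particular $N_\alpha$ is
well founded.

Put $M_{\alpha+1}=R''$, $i_{\alpha,\alpha+1}=i''\circ i'$ and
$t_{\alpha+1}=\tau''\res\theta_{\alpha+1}$. We have
$j_{0,\alpha+1}(A)=j_{0,\alpha}(j_{0,1}(A))$. Applying $i''\circ k$ to
\eqref{certeq} therefore gives
\[
\tau''(j_{0,\alpha+1}(A))=i_{0,\alpha+1}(A^*)\cap\tau''(\theta_{\alpha+1})^{<\omega},
\]
and this implies \eqref{inv} for $\alpha+1$.
\end{proof}

\begin{lemma}\label{exist}
If $y^\sharp$ exists then it is a blueprint, and it has a certificate whose mouse
is an iterate of some $K|\Omega$.
\end{lemma}

\begin{proof}
Let $K_y=K^{L[y]}$, and let $\theta_\xi$ now be the Silver indiscernibles. The
weasel $K_y$ is iterable. It is not universal. For otherwise Theorem~\ref{jensen}
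would give a unique embedding of $K$ into $K_y$. Its range would be fixed pointwise
by every shift of the indiscernibles, but no ordinal from $\theta_0$ on is fixed by
all of them.

Compare $K$ with $K_y$, with maps $i_{\alpha,\alpha'}\colon M_\alpha\to M_{\alpha'}$
on the $K$ side and $u_{\alpha,\alpha'}$ on the $K_y$ side. Then $K$ iterates past
$K_y$. So the $K_y$ side does not drop, and there is a club class of ordinals
$\alpha=\theta_\alpha$, beyond all drops, such that for $\alpha<\alpha'$ in this
class
\begin{itemize}
\item $i_{\alpha,\alpha'}$ has critical point $\alpha$ and takes $\alpha$ to
$\alpha'$,
\item $u_{0,\alpha}(\alpha)=\alpha$ and $u_{\alpha,\alpha'}\res\alpha$ is the
identity, and
\item the two models at stage $\alpha$ have the same subsets of $\alpha$.
\end{itemize}
These $\alpha$ are free on the $K$ side, and hence in $K_y$. The indiscernibles are
weakly compact in $L[y]$, so $K_y$ computes their successors in $L[y]$ correctly
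\cite{SS}. Thus $y^\sharp$ is a blueprint.

For $A\subseteq\theta_0^{<\omega}$ in $K_0$, put
$A_\alpha=u_{0,\alpha}(j_{0,\alpha}(A))\in M_\alpha$. There are only countably many
$A$. So if $\alpha$ is a limit point of the club of uncountable cofinality, then
all the $A_\alpha$ have preimages in one earlier model $M_\beta$. By pressing down,
there are unboundedly many $\alpha$ with the same $\beta$ and the same sequence of
preimages. Choose two of them, $\alpha$ and $\alpha'>\theta_{\alpha+\omega}$. Then
$i_{\alpha,\alpha'}(A_\alpha)=A_{\alpha'}$ for every $A$.

Let $M=M_\alpha$, $R=M_{\alpha'}$, $i=i_{\alpha,\alpha'}$ and $\mu=\alpha$. Let
$\gamma=u_{0,\alpha'}(\theta_{\alpha+\omega})$ and
$\tau=u_{0,\alpha'}\circ j_{0,\alpha}\res K_0$. Then $A^*=A_\alpha$, and
\[
\tau(j_{0,1}(A))
=u_{0,\alpha'}\bigl(j_{0,\alpha'}(A)\cap\theta_{\alpha+1}^{<\omega}\bigr)
=A_{\alpha'}\cap\tau(\theta_1)^{<\omega},
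\]
which is \eqref{certeq}. Finally, replace $K$ by $K|\Omega$ for a sufficiently
large regular $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Consider the following conditions on a tuple of countable objects.
\begin{enumerate}
\item[(i)] $Q$ is a premouse which embeds elementarily into $K^W|\Omega'$.
\item[(ii)] $M$ is the last model of a putative iteration of $Q$ all of whose
models are well founded.
\item[(iii)] $b$ is a blueprint for a real $\langle a',r\rangle$, and it says that
$\phi(a',r)$ holds.
\item[(iv)] $M$, $i$, $\gamma$ and $\tau$ satisfy Definition~\ref{cert} for $b$,
except possibly for the iterability of $M$.
\end{enumerate}
Here $\Omega'$ is the image, under the iteration map from $K$ to $K^W$, of the
ordinal $\Omega$ given by Lemma~\ref{exist} for $y=\langle a,r\rangle$. Take a
countable elementary substructure containing the certificate from that lemma, and
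collapse it. This shows that the conditions can be met in $V$.

In the codes, conditions (ii)--(iv) are $\Sigma^1_2(r)$, and condition (i) defines
the projection of a tree in $W$. Using the Shoenfield tree on $\omega_1^V$, we get
a tree in $W$ whose projection, in $V$, is the set of codes for tuples meeting all
four conditions. This tree is ill founded, so it has a branch in $W$.

Consider the tuple which that branch provides. By (i), $Q$ is iterable. Below
$\pistol$ a normal tree has at most one cofinal branch, so by (ii), $M$ is
iterable as well. Thus $b$ has a certificate, and
$b=\langle a',r\rangle^\sharp$ by Lemma~\ref{sound}. Now $\phi(a',r)$ holds in
$L[a',r]$, and by Shoenfield's theorem it holds in $V$.
\end{proof}

The sharp of the witness cannot be omitted from Theorem~\ref{main}. If
$\omega_1^L$ is collapsed over $L$, then the $\Sigma^1_3$ sentence ``$\omega_1^L$
is countable'' is true, but it fails in $K=L$.

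We have not settled Schindler's question for larger core models, whether with
finitely many strong cardinals or up to a Woodin cardinal. The nonexistence of
$\pistol$ is used most seriously in Lemma~\ref{local}, where each step of the
covering iteration has to be definable over the model to which it is applied. This
can fail once extenders overlap.

Every real in $L[a]$ has a sharp if $a$ does. So Theorem~\ref{main} gives the
following local form of the absoluteness theorem, which applies in particular when
$V=L[a^\sharp]$.

\begin{theorem}
Suppose that $\pistol$ does not exist and that $a$ is a real such that $a^\sharp$
exists. Then every $\Sigma^1_3$ sentence true in $L[a]$ is true in $K$. If $\{a\}$
is $\Pi^1_2$, then $a$ and $a^\sharp$ belong to $K$.
\end{theorem}

\begin{thebibliography}{MSS}

\bibitem[DJK]{DJK} H.-D. Donder, R. B. Jensen and B. Koppelberg, \emph{Some
applications of the core model}, in Set Theory and Model Theory, Lecture Notes in
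Math. 872, Springer, 1981.

\bibitem[GM]{GM} M. Gitik and W. J. Mitchell, \emph{Indiscernible sequences for
extenders, and the singular cardinal hypothesis}, Ann. Pure Appl. Logic 82 (1996).

\bibitem[M1]{M1} W. J. Mitchell, \emph{The complexity of the core model},
arXiv:math/9210202.

\bibitem[M2]{M2} W. J. Mitchell, \emph{$\Sigma^1_3$-absoluteness for sequences of
measures}, in Set Theory of the Continuum, Springer, 1992.

\bibitem[M3]{M3} W. J. Mitchell, \emph{The covering lemma}, in Handbook of Set
Theory, Springer, 2010.

\bibitem[MS]{MS} W. J. Mitchell and E. Schimmerling, \emph{Covering at limit
cardinals of $K$}, J. Math. Log.

\bibitem[MSS]{MSS} W. J. Mitchell, E. Schimmerling and J. R. Steel, \emph{The
covering lemma up to a Woodin cardinal}, Ann. Pure Appl. Logic 84 (1997).

\bibitem[SS]{SS} E. Schimmerling and J. R. Steel, \emph{The maximality of the core
model}, Trans. Amer. Math. Soc. 351 (1999).

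\bibitem[S1]{S1} R. Schindler, \emph{A simple proof of $\Sigma^1_3$ correctness of
$K$}, arXiv:math/0201067.

\bibitem[S2]{S2} R. Schindler, \emph{Sharps and the $\Sigma^1_3$ correctness of
$K$}, arXiv:math/0201169.

\bibitem[S3]{S3} R. Schindler, \emph{Iterates of the core model}, J. Symbolic
Logic 71 (2006).

\bibitem[St]{St} J. R. Steel, \emph{The Core Model Iterability Problem}, Lecture
Notes in Logic 8, Springer, 1996.

\bibitem[SW]{SW} J. R. Steel and P. D. Welch, \emph{$\Sigma^1_3$ absoluteness and
the second uniform indiscernible}, Israel J. Math. 104 (1998).

\bibitem[Z]{Z} M. Zeman, \emph{Inner Models and Large Cardinals}, de Gruyter, 2002.

\end{thebibliography}

\end{document}
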